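\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}\newcommand{\sK}{\mathsf K}
\newcommand{\Lie}{\mathsf L}\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\hk}{\hat\kappa}\newcommand{\htau}{\hat\tau}
\newcommand{\hmu}{\hat\mu}\newcommand{\nn}{\nonumber}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Master Equations for Slowly-Rotating Compact Objects\\ with Dynamical Matter}

\vspace{25pt}
\underline{ABSTRACT}
\end{center}

We derive the perturbation equations of stars and black holes to first order in spin, for Einstein gravity coupled to an arbitrary elastic medium, a parity-even nonlinear electrodynamics and a scalar field. The matter perturbations follow from the action, and no closure condition is imposed. In the axial sector we obtain explicit master equations. For an anisotropic fluid, the single equation of Feng and Peng holds if and only if the radial shear modulus vanishes. For frozen-in anisotropy and for electric hair it is replaced by two coupled wave equations, whose coefficients are still fixed by the metric. For the Kerr-Newman black hole these decouple at any charge. In the polar sector we express the rotational splitting of the frequencies as a ratio of two explicit integrals over the static mode.

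\section{Introduction}

The ringdown of a black hole (BH) or a compact star is described by its quasi-normal modes (QNMs) \cite{reviews}. On a spherical background the perturbations split into axial and polar parts, which in vacuum obey the Regge-Wheeler and Zerilli equations \cite{RWZ}. The Teukolsky equation \cite{Teukolsky} covers the Kerr BH, but it does not extend to general rotating backgrounds with matter.

For small spin one can keep the spherical harmonics and treat the rotation as a perturbation \cite{Kojima,Pani}. This has been done for perfect fluid stars \cite{Kojima}, the Kerr-Newman (KN) BH \cite{PBG}, weakly charged dilaton BHs \cite{Brito} and BHs with scalar hair \cite{Hui}. Feng and Peng \cite{FP} took a general slowly-rotating metric, regarded its source as an anisotropic fluid, and found one axial wave equation that involves only the metric. They set the perturbed shear stress to zero, neglected the perturbations of vector fields, and left the polar sector open.

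The neglected variables can be dynamical. On static backgrounds they are known to couple to axial gravitational waves in elastic stars \cite{elastic}, anisotropic stars \cite{RBL} and charged BHs \cite{Moncrief,NED}, and the axial equation of a fluid depends on the closure chosen \cite{ZP}. Slowly-rotating elastic stars have been treated with the metric held fixed \cite{Vav}. Recent numerical work includes the matter response at fourth order in spin \cite{Destounis} or at rapid rotation \cite{LC,GS}, for particular halos and fluid stars. To our knowledge, no explicit equations are available that combine a general rotating metric with general dynamical matter.

In this paper we obtain such equations at first order in spin. We specify the matter in section 2 and compute the axial action in section 3. The master equations are derived in section 4: \eqref{sys} for any elastic medium, \eqref{fib} for frozen-in anisotropy and \eqref{hair} for electric hair. The equation of \cite{FP} is a special case of the first. We decouple the KN equations in section 5 and derive the polar splitting formula \eqref{split} in section 6. Section 7 discusses the range of validity.

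\section{The set up}

We start from the metric used in \cite{FP},
\begin{equation}
ds^2=-A\,dt^2+\frac{dr^2}{B}+C(d\theta^2+\sin^2\theta\,d\phi^2)-2aD\sin^2\theta\,dt\,d\phi ,\label{metric}
\end{equation}
where $A,B,C,D$ depend on $r$. All results hold up to $O(a^2)$. A prime denotes the derivative with respect to the \emph{tortoise} coordinate, $dx=dr/\sqrt{AB}$. We write $w=aD/C$ and $\zeta=\partial_\phi$. The unit sphere has metric $s_{pq}$ and derivative $\nabla_p$, and dots and norms of angular tensors refer to $s$. The Lie derivative is $\Lie$.

The action is
\begin{equation}
I=\int d^4x\sqrt{-g}\left[\frac{\mathcal R}{16\pi}-\rho(X,H)+\frac{\cM(\cF,\cG,\varphi)}{4\pi}-\frac12(\partial\varphi)^2-\mathcal U(\varphi)\right].\label{action}
\end{equation}
The second term describes an elastic medium \cite{CQ}. Its particles carry labels $X=(X^0,\Theta)\in\mathbb R\times S^2$, and $H=g^{\mu\nu}\partial_\mu X\otimes\partial_\nu X$. The energy density $\rho$ is any smooth function invariant under $O(3)$ acting on the labels. On the background $X^0=x$ and $\Theta=(\theta,\phi-\Omega t)$, with $\Omega=O(a)$. The stress tensor then has the anisotropic fluid form, with pressures $P_r,P_t$ and a preferred radial direction $k^\mu$.

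A small static displacement along the spheres, by a divergence-free vector field $\bxi$, changes the energy density by
\begin{equation}
\delta\rho=\frac{\tau C}{2A}|\bxi'|^2+\frac{\mu}{4}|\Lie_{\bxi}s|^2 .\label{moduli}
\end{equation}
This defines the radial and tangential shear moduli $\tau(x)$ and $\mu(x)$. We call the medium an anisotropic fluid if $\mu=0$. There are two natural examples (see appendix A).
\begin{itemize}
\item In a \emph{layered fluid}, $\rho$ depends on $X^0$, $\det H$ and $H^{00}$. The vector $k^\mu$ is normal to the layers of constant $X^0$, and $\tau=0$. Perfect fluids belong to this class.
\item In a \emph{fibred fluid}, $\rho$ depends on $X^0$, $\det H$ and the determinant of the angular block of $H$. The vector $k^\mu$ is frozen into the lines of constant $\Theta$, and $\tau=P_t-P_r$.
\end{itemize}
For a layered fluid we allow any rotation law $\Omega(x)$. For other media we take $\Omega$ constant. We use the abbreviations
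\begin{equation}
\varpi=\Omega-w,\qquad \kappa=\rho+P_t,\qquad (\hk,\htau,\hmu)=16\pi C^2(\kappa,\tau,\mu).
\end{equation}

The third term of \eqref{action} is any function of $\cF=(\mathbf E^2-\mathbf B^2)/2$, $\cG=\mathbf E\cdot\mathbf B$ and $\varphi$ that is even in $\cG$. Maxwell theory has $\cM=\cF$, and the dilaton and Born-Infeld theories are included. The background scalar is $\varphi(x)$. The background vector potential is $\Phi(x)dt+\beta(x)\sin^2\theta\,d\phi$, with $\beta=O(a)$. We define
\begin{equation}
E=-\Phi',\qquad \chi=\cM_{\cF},\qquad \eta=\frac{E\cM_{\cG\cG}}{AC},\qquad Q=\frac{\chi CE}{A},\qquad b=\frac{C^2w'}{A}+4Q\beta ,
\end{equation}
and assume $\chi>0$. The charge $Q$ is constant by the Gauss law. The field equations of order $a$ are
\begin{equation}
b'=-\hk\varpi,\qquad (\chi\beta')'+Qw'=2\Big(\frac{\chi A}{C}-\eta E\Big)\beta .\label{bg}
\end{equation}
The first is Hartle's equation \cite{Hartle}. We also need two static Einstein equations,
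\begin{equation}
\cT\equiv\frac CA\Big[\Big(\frac{CA'}{A}\Big)'-C''+2A\Big]=\hk+\frac{4Q^2}{\chi},\qquad
-\frac{2}{\sqrt C}\Big(\frac{(\sqrt C)'}{A}\Big)'=8\pi\Big(\rho+P_r+\frac{\varphi'^2}{A}\Big).\label{static}
\end{equation}
They come from the orthonormal components $\mathcal R_{\hat t\hat t}+\mathcal R_{\hat\theta\hat\theta}$ and $\mathcal R_{\hat t\hat t}+\mathcal R_{\hat r\hat r}$.

\section{Axial gravitational perturbations}

We consider a mode that depends smoothly on $a$ and reduces at $a=0$ to one harmonic $(\ell,m)$ of one parity, with $\ell\ge2$ and frequency $\omega\neq0$. Its other harmonic components are $O(a)$. They enter the equations of the leading component with coefficients $O(a)$, so they can be dropped \cite{Kojima,Pani}. It is therefore enough to evaluate the quadratic action on one harmonic. We use the Regge-Wheeler gauge and remove the gradient part of the angular vector potential. For $\ell\geq 2$ this fixes the gauge completely, so it may be imposed in the action \cite{MST}. We set
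\begin{equation}
J=\ell(\ell+1),\qquad\lambda=J-2,\qquad\nu=\frac{2m}{J},\qquad\sigma_w=\omega-mw,\qquad\sigma=\omega-m\Omega .
\end{equation}

The rotation and the axial perturbation can be described together by
\begin{equation}
ds^2=A(-dt^2+dx^2)+Cs_{pq}(d\theta^p+\cA^p_tdt+\cA^p_xdx)(d\theta^q+\cA^q_tdt+\cA^q_xdx),\label{axial}
\end{equation}
where $\cA_t=-w\zeta+\alpha_t$, $\cA_x=\alpha_x$, and $\alpha_t,\alpha_x$ are divergence-free on the sphere. As in the $(2,2)$ formalism \cite{Yoon}, $\cA$ is a gauge field for the diffeomorphisms of the sphere. Its curvature is
\begin{equation}
F=\partial_t\cA_x-\cA_t'-[\cA_t,\cA_x]=w'\zeta+(D_t\alpha_x-\alpha_t')-[\alpha_t,\alpha_x],\qquad D_t=\partial_t+w\Lie_\zeta .\label{F}
\end{equation}
The extrinsic curvature of a slice of constant $t$ is traceless. Its orthonormal components are $\sqrt C F/(2A)$ in the radial-angular block and $-\Lie_{\cA_t}s/(2\sqrt A)$ in the angular block. The scalar curvature of the slice differs from its static value by $-|\Lie_{\cA_x}s|^2/(4A)$. Hence the part of the ADM Lagrangian that depends on $\cA$ is exactly
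\begin{equation}
32\pi L_g=\frac{C^2}{A}|F|^2+\frac C2\left(|\Lie_{\cA_t}s|^2-|\Lie_{\cA_x}s|^2\right)\label{YM}
\end{equation}
per unit solid angle. Since $\Lie_\zeta s=0$, the spin enters its quadratic part only through $D_t$ and the term $-2(C^2w'/A)\,\zeta\cdot[\alpha_t,\alpha_x]$.

Let $\bxi$ be the displacement of the medium and $\delta\cB$ the perturbation of the angular vector potential. We expand in the axial vector harmonic $S^{\ell m}$,
\begin{equation}
(\alpha_t,\ \alpha_x,\ \bxi,\ \delta\cB)=(iy,\ z,\ \xi,\ -i\Gamma)\,e^{-i\omega t}S^{\ell m}/\sqrt J .
\end{equation}
Up to normalization, the Regge-Wheeler functions are $h_0=iCy$ and $h_1=Cz/\sqrt{AB}$. The matter terms are expanded in appendix A. We average $32\pi L$ over time and over the sphere, using appendix B. The result is $\cL=\cL_g+\cL_m+\cL_v$, with
\begin{align}
\cL_g&=\frac{C^2}{A}(y'+\sigma_wz)^2+\lambda C(y^2-z^2)+2\nu b\,yz,\label{Lg}\\
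\cL_m&=\hk\,(U^2+\nu\varpi\sigma\xi^2)-\htau(\xi'+z)^2-\lambda\hmu\Big(\frac AC\xi^2+\nu\varpi\xi U\Big),\qquad U\equiv y-\sigma\xi,\label{Lm}\\
\cL_v&=8Q\Gamma(y'+\sigma_wz)+4\chi(\sigma_w^2\Gamma^2-\Gamma'^2)-4J\Big(\frac{\chi A}{C}-\eta E\Big)\Gamma^2\nn\\
&\quad+8\nu\chi\beta(\omega\Gamma y+\Gamma'z)-8m\chi\beta'\Gamma z+4\nu\omega\eta\,(2\beta\Gamma\Gamma'-J\beta'\Gamma^2).\label{Lv}
\end{align}
The part $4Q\beta$ of $b$ in \eqref{Lg} comes from the vector field. With the chosen phases the averaged action is a Hermitian form with real coefficients, so we have written it for real amplitudes. Its Euler-Lagrange equations are polynomial in $\omega$ and hold for complex $\omega$ as well. They are the complete axial equations of the theory \eqref{action}. The compressional moduli, and hence the sound speeds, do not appear.

\section{Master wave equations}

We first take an arbitrary medium and no vector field. We introduce
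\begin{equation}
P=\frac{C^2}{A}(y'+\sigma_wz),\qquad S=\htau(\xi'+z),
\end{equation}
where $S$ measures the shear stress across the spheres. The variation of $z$ gives an algebraic relation,
\begin{equation}
\lambda Cz=\sigma_wP-S+\nu by .\label{alg}
\end{equation}
The variations of $y$ and $\xi$ then give the closed system
\begin{align}
y'&=\frac{A}{C^2}P-\sigma_wz, &
P'&=\lambda Cy+\hk U+\nu bz-\tfrac12\nu\lambda\hmu\varpi\xi,\nn\\
\xi'&=\frac{S}{\htau}-z, &
S'&=\sigma\hk(U-\nu\varpi\xi)+\lambda\hmu\frac AC\xi+\tfrac12\nu\lambda\hmu\varpi(U-\sigma\xi).\label{sys}
\end{align}
It governs both the spacetime modes and the torsional modes of any slowly-rotating elastic body. The variables $y,P,S$ are continuous at interfaces, and $S=0$ at a free surface. Where $\tau=0$, the equation for $\xi'$ is replaced by $S=0$. For weak gravity and $\mu\ll\kappa$, \eqref{Lm} gives $\sigma^2+\nu\Omega\sigma=\omega_0^2$. This is the classical torsional splitting $\omega=\omega_0+m\Omega(1-1/J)$.

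A useful identity follows on differentiating \eqref{alg}. We insert \eqref{sys}, use $b'=-\hk\varpi$ and $m-\nu=m\lambda/J$, and divide by $\lambda$:
\begin{equation}
\sigma_wCy=(Cz)'+\hmu\frac AC\xi+\frac mJ\left[w'P-(\hk-\hmu)\varpi U\right].\label{ident}
\end{equation}

Consider now $\tau=\mu=0$, as in a layered fluid. Then $S=0$, which is the condition imposed in \cite{FP}. The last equation of \eqref{sys} gives $U=\nu\varpi\xi=O(a)$. With $Z=Cz$, equations \eqref{alg} and \eqref{ident} become
\begin{equation}
P=\frac{1}{\sigma_w}\Big(\lambda Z-\frac{\nu bZ'}{\omega C}\Big),\qquad
y=\frac{1}{\sigma_wC}\Big(Z'+\frac{m\lambda w'}{J\omega}Z\Big).
\end{equation}
Substitution into the equation for $y'$ yields
\begin{equation}
Z''+\Big(\frac{2mw'}{\omega}-\frac{C'}{C}\Big)Z'+\Big[\sigma_w^2-\frac{\lambda A}{C}+\frac{m\lambda}{J\omega}C\Big(\frac{w'}{C}\Big)'\Big]Z=0 .
\end{equation}
The variable $\Psi=(1+mw/\omega)Z/\sqrt C$ therefore obeys
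\begin{equation}
\Psi''+\Big[\sigma_w^2-V^{(0)}-\frac{2m}{J\omega}C\Big(\frac{w'}{C}\Big)'\Big]\Psi=0,\qquad
V^{(0)}=\frac{\lambda A}{C}+\sqrt C\Big(\frac1{\sqrt C}\Big)''.\label{FPeq}
\end{equation}
This is the equation of Feng and Peng. Equation (4.15) of their preprint lacks the factor 2 in the last term. That appears to be a misprint, since their KN potential contains it.

Next consider $\mu=0$ with $\tau\ne0$ and $\kappa\neq0$. We treat $P$ and $S$ as auxiliary fields, a device used for static BHs in \cite{DST}:
\begin{equation}
\frac{C^2}{A}(y'+\sigma_wz)^2\to2P(y'+\sigma_wz)-\frac{A}{C^2}P^2,\qquad
-\htau(\xi'+z)^2\to-2S(\xi'+z)+\frac{S^2}{\htau}.\label{aux}
\end{equation}
After an integration by parts, $y,z,\xi$ appear without derivatives and can be eliminated. We write $\sigma_w=\sigma+m\varpi$, where $\sigma$ is constant, and now define $Z=(\sigma P-S)/\lambda$. Without the terms in $\varpi$ and $b$, the stationary point is
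\begin{equation}
z=\frac ZC,\qquad y=\frac{Z'}{\sigma C},\qquad U=\frac{S'}{\sigma\hk},\qquad
\sigma^2\xi=\Xi\equiv\frac{Z'}{C}-\frac{S'}{\hk}.
\end{equation}
The $O(a)$ shift of a stationary point changes $\cL$ only at $O(a^2)$, so we may insert these values everywhere. Up to a total derivative,
\begin{align}
\sigma^2\cL&=\frac\lambda C(\sigma^2Z^2-Z'^2)+\frac{\sigma^2S^2}{\htau}-\frac{S'^2}{\hk}-\frac{A}{C^2}(\lambda Z+S)^2\nn\\
&\quad+\frac{2m\sigma\varpi}{C}Z(\lambda Z+S)-\nu\sigma\Big(\frac{b}{C^2}\Big)'Z^2+\frac{\nu\hk\varpi}{\sigma}\Xi^2 .
\end{align}
We obtain two coupled wave equations,
\begin{align}
\Big(\frac{\lambda Z'}{C}-\frac{\nu\hk\varpi\,\Xi}{\sigma C}\Big)'+\Big[\frac{\lambda\sigma_w^2}{C}-\frac{\lambda^2A}{C^2}-\nu\sigma\Big(\frac b{C^2}\Big)'\Big]Z&=\Big(\frac{\lambda A}{C^2}-\frac{m\sigma\varpi}{C}\Big)S,\nn\\
\Big(\frac{S'}{\hk}+\frac{\nu\varpi\,\Xi}{\sigma}\Big)'+\Big[\frac{\sigma^2}{\htau}-\frac{A}{C^2}\Big]S&=\Big(\frac{\lambda A}{C^2}-\frac{m\sigma\varpi}{C}\Big)Z.\label{fib}
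\end{align}
They describe a gravitational wave and a shear wave of squared speed $\tau/\kappa$. When a fibred fluid is the only source, \eqref{bg} and \eqref{static} express every coefficient through the metric:
\begin{equation}
\hk=\cT,\qquad\htau=\cT+4C^{3/2}\Big(\frac{(\sqrt C)'}{A}\Big)',\qquad\varpi=-\frac{1}{\cT}\Big(\frac{C^2w'}{A}\Big)'.
\end{equation}

The shear wave cannot be discarded. Take $a=0$ and choose the data $Z=Z'=0$, $S\ne0$ at a point where $\tau\neq0$. Then \eqref{fib} gives $Z''=AS/C\ne0$ there. So $h_1$ obeys no regular homogeneous equation of second order. We conclude that, \emph{for an anisotropic fluid with $\kappa\neq0$, the single equation \eqref{FPeq} governs the axial perturbations if and only if $\tau=0$}.

Finally we take electric and scalar hair and no medium, so that $b$ is constant. In the first replacement of \eqref{aux} we include the term $8Q\Gamma(y'+\sigma_wz)$, which changes $P^2$ into $(P-4Q\Gamma)^2$. Without the terms in $b$ and $\beta$, the stationary point is $y=P'/(\lambda C)$, $z=\sigma_wP/(\lambda C)$. We insert it and integrate by parts:
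\begin{align}
\cL&=\frac{\sigma_w^2P^2-P'^2}{\lambda C}-\frac{A}{C^2}(P-4Q\Gamma)^2+4\chi(\sigma_w^2\Gamma^2-\Gamma'^2)-4J\Big(\frac{\chi A}{C}-\eta E\Big)\Gamma^2\nn\\
&\quad-\frac{\nu\omega}{\lambda^2}\Big(\frac b{C^2}\Big)'P^2-\frac{8\omega}{\lambda}\Big[\nu\Big(\frac{\chi\beta}{C}\Big)'+\frac{m\chi\beta'}{C}\Big]P\Gamma-4\nu\omega\left[(\eta\beta)'+J\eta\beta'\right]\Gamma^2 .
\end{align}
The vector $\mathbf\Psi=(P/\sqrt{\lambda C},\,2\sqrt\chi\,\Gamma)^T$ then satisfies
\begin{equation}
\mathbf\Psi''+\left[(\omega-mw)^2-V-m\omega W\right]\mathbf\Psi=0,\label{hair}
\end{equation}
where $V$ and $W$ are symmetric matrices with entries
\begin{align}
V_{11}&=V^{(0)}, & W_{11}&=\frac{2C}{J\lambda}\Big(\frac b{C^2}\Big)',\nn\\
V_{12}&=-\frac{2\sqrt\lambda\,QA}{\sqrt{\chi C^3}}, & W_{12}&=2\sqrt{\frac{C}{\lambda\chi}}\,\Big[\frac2J\Big(\frac{\chi\beta}{C}\Big)'+\frac{\chi\beta'}{C}\Big],\nn\\
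V_{22}&=J\Big(\frac AC-\frac{\eta E}{\chi}\Big)+\frac{4Q^2A}{\chi C^2}+\frac{(\sqrt\chi)''}{\sqrt\chi}, & W_{22}&=\frac{2}{J\chi}\left[(\eta\beta)'+J\eta\beta'\right].\label{VW}
\end{align}
Static potentials of this type are known \cite{Moncrief,NED}, and $W$ is the rotational correction. It is exact in the charge and in all couplings. Unlike \eqref{FPeq}, equation \eqref{hair} contains no inverse power of $\omega$, so it is also a local wave equation in the time domain.

These potentials are again determined by the metric. For $Q\neq0$, a constant rescaling of the vector field sets $Q=1$. If $\beta$ vanishes at infinity, then $b$ is the limit of $C^2w'/A$ there, and
\begin{equation}
\chi=\frac4{\cT},\qquad E=\frac{A}{\chi C},\qquad\beta=\frac14\Big(b-\frac{C^2w'}{A}\Big).
\end{equation}
The second equation of \eqref{bg} fixes $\eta$ wherever $\beta\ne0$. Thus one can write down \eqref{hair} from \eqref{metric} without knowing $\cM$ or $\mathcal U$.

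\section{Decoupled equations for the Kerr-Newman black hole}

For the KN BH we have $\chi=1$, $\eta=0$, $C=r^2$ and
\begin{equation}
A=B=1-\frac{2M}{r}+\frac{Q^2}{r^2},\qquad w=a\Big(\frac{2M}{r^3}-\frac{Q^2}{r^4}\Big),\qquad\beta=-\frac{aQ}{r},\qquad b=-6Ma .
\end{equation}
The potentials \eqref{VW} combine into
\begin{equation}
V+m\omega W=A\Big(\frac J{r^2}+\frac{4Q^2}{r^4}\Big)\mathbf 1-\frac A{r^3}
\begin{pmatrix}6M(1-8\epsilon)&2\sqrt\lambda\,Q\,[1-(J+6)\epsilon]\\ 2\sqrt\lambda\,Q\,[1-(J+6)\epsilon]&0\end{pmatrix},
\end{equation}
where $\epsilon=ma\omega/(J\lambda)$. The last matrix does not depend on $r$, and its eigenvalues are distinct for small $\epsilon$. A constant change of basis therefore decouples the system:
\begin{equation}
\Psi_\pm''+\Big[(\omega-mw)^2-A\Big(\frac J{r^2}-\frac{q_\pm+\delta q_\pm}{r^3}+\frac{4Q^2}{r^4}\Big)\Big]\Psi_\pm=0,\label{KN}
\end{equation}
\begin{equation}
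q_\pm=3M\pm\sqrt{9M^2+4\lambda Q^2},\qquad
\delta q_\pm=-\frac{4ma\omega}{J\lambda}\,\frac{6Mq_\pm+\lambda(J+6)Q^2}{q_\pm-3M}.
\end{equation}
The upper sign gives the gravitational branch and the lower sign the electromagnetic one. Rotation thus changes Moncrief's equations \cite{Moncrief} only by a Doppler shift and a shift of $q_\pm$. In \cite{PBG} the same modes were computed from a coupled pair of equations.

As a check, take $Q=0$, where \eqref{KN} and \eqref{FPeq} must be equivalent. For a function $g(x)$ of order $a$, the map $\Psi\to\Psi+g\Psi'-\frac12g'\Psi$ adds $2(V^{(0)}-\omega^2)g'+V^{(0)\prime}g-\frac12g'''$ to the potential. For $g=c/r^2$ this equals
\begin{equation}
cA\Big[\frac{4\omega^2}{r^3}-\frac{2\lambda(3r-7M)}{r^6}\Big].
\end{equation}
The choice $c=-12maM/(J\lambda\omega)$ cancels the term in $\delta q_+$. It leaves $24maMA(3r-7M)/(J\omega r^6)$, which is the last term of the potential in \eqref{FPeq}.

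The KN formula of \cite{FP} corresponds, at $a=0$, to replacing $q_+$ by $6M$. Since $q_+=6M+2\lambda Q^2/(3M)+O(Q^4)$, the omitted mixing is of the same order as the charge effect that was kept. For the fundamental $\ell=2$ mode it adds $-\frac23r_He_3^-\,Q^2/M^2$ to $M\omega$, where $r_He_3^-\simeq0.05849-0.00372i$ is a coefficient tabulated in \cite{Cardoso}. The coefficient of $Q^2/M^2$ then changes from the value $0.06481-0.00530i$ of \cite{FP} to $0.02582-0.00282i$, which is the Reissner-Nordstr\"om value \cite{Cardoso}.

\section{Polar gravitational perturbations}

For polar perturbations we write the metric as
\begin{equation}
ds^2=-N^2dt^2+\Lambda^2(dx+N^xdt)^2+R^2\left[d\theta^2+\sin^2\theta\,(d\phi-w\,dt)^2\right],
\end{equation}
\begin{equation}
N^2=Ae^{-H_0Y},\qquad\Lambda^2=Ae^{H_2Y},\qquad R^2=Ce^{KY},\qquad N^x=-iH_1Y,
\end{equation}
where $Y=e^{-i\omega t}Y^{\ell m}$. The spin does not appear in the lapse or in the spatial metric. It enters the gravitational action only through the extrinsic curvature,
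\begin{equation}
\sK^x_x=\frac{D_t\Lambda-(N^x\Lambda)'}{N\Lambda},\qquad
\sK^\theta_\theta=\sK^\phi_\phi=\frac{D_tR-N^xR'}{NR},\qquad
\sK_{xp}=\frac{R^2w'\zeta_p-\Lambda^2\nabla_pN^x}{2N}.
\end{equation}
The kinetic part of the ADM Lagrangian is
\begin{equation}
16\pi L_{\rm kin}=-2N\Lambda R^2\,\sK^\theta_\theta\,(\sK^\theta_\theta+2\sK^x_x)+\frac{\Lambda^3}{2N}|\nabla N^x|^2-\frac{\Lambda R^2}{N}w'\partial_\phi N^x .
\end{equation}
Its contribution to $\cL$ is
\begin{equation}
-Ck_1(k_1+2k_2)+JAH_1^2-mCw'H_1(H_0+H_2+2K),\label{polg}
\end{equation}
where
\begin{equation}
k_1=\sigma_wK-\frac{C'}{C}H_1,\qquad k_2=\sigma_wH_2-2H_1'-\frac{A'}{A}H_1 .
\end{equation}

The medium is displaced by $\xi_xY$ in the coordinate $x$ and by $\xi_s\nabla^pY$ on the sphere. Let $\Delta P_t\,Y$ be the Lagrangian change of the mean tangential pressure. The radial-angular stress is $\sqrt{AC}\,\pi_1\nabla_pY$, and the traceless angular stress is $C\pi_2(\nabla_p\nabla_q+\frac12Js_{pq})Y$. The scalar is perturbed by $\delta\varphi\,Y$ and the vector potential by $(\Phi_0dt-i\Phi_1dx)Y$. We write $\delta\chi\,Y$ for the change of $\cM_\cF$, and $\delta Q\,Y$ for the change of the flux $\chi R^2E/(N\Lambda)$.

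Adding to \eqref{polg} the matter terms computed in appendix A, we find
\begin{equation}
\cL=\cL_0(\omega)-m\,(w\cN_g+\Omega\cN_m-\cC),\qquad\partial_\omega\cL_0=\cN_g+\cN_m .\label{polL}
\end{equation}
Here $\cL_0$ is the Lagrangian of the static problem, $k_1$ and $k_2$ are evaluated at $a=0$, and
\begin{align}
\cN_g&=-2C\left[K(k_1+k_2)+H_2k_1\right]+32\pi C\,\delta\varphi\,(\omega\,\delta\varphi-\varphi'H_1)-8\Phi_1\delta Q,\\
\cN_m&=32\pi(\rho+P_r)AC\,\xi_x(\omega\xi_x+H_1)+2J\hk\,\omega\xi_s^2,\\
\cC&=-Cw'H_1(H_0+H_2+2K)-2\omega\hk w'\xi_x\xi_s+32\pi\varpi\big[\omega C^2\Sigma\,\xi_s-\sqrt{AC^3}\,\pi_1(\omega\xi_x+H_1)\big]\nn\\
&\quad+8\beta'\big[\delta\chi\,\Phi_1-\tfrac12\chi(H_0+H_2)\Phi_1-\chi H_1\Phi_0\big]-16\eta\beta\,\Phi_0\Phi_1,\label{cC}\\
\Sigma&=\Delta P_t+(P_t-P_r)\Big(\frac{H_2}{2}+\xi_x'+\frac{A'}{2A}\xi_x\Big)
+\kappa\Big[K+\frac{H_0}{2}+\Big(\frac{C'}{C}-\frac{A'}{2A}\Big)\xi_x+\xi_s\Big]-\frac\lambda2\pi_2 .
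\end{align}

The Euler-Lagrange equations of \eqref{polL} are the rotating polar equations, but the frequencies can be found without solving them. We differentiate them with respect to $a$ at $a=0$, multiply by the static mode without complex conjugation, and integrate over $x$. The static operator is formally symmetric and annihilates the static mode. The correction to the mode function therefore drops out after integration by parts, and we are left with
\begin{equation}
\omega=\omega_0+m\,\frac{\int(w\cN_g+\Omega\cN_m-\cC)\,dx}{\int(\cN_g+\cN_m)\,dx}+O(a^2).\label{split}
\end{equation}
The integrands are evaluated on the static mode of frequency $\omega_0$.

This step assumes that the denominator is nonzero and that the boundary terms vanish. They vanish at a regular centre, and at a free surface where the matter variables go to zero. At a radiative end we continue the integral into the complex plane, as is usual in the perturbation theory of QNMs \cite{contour}. For example, suppose that the end is vacuum and ${\rm Re}\,\omega_0>0$. We take $x=x_0\pm|x-x_0|e^{i\vartheta}$ with $\vartheta$ just below $\pi/2$. The factors $e^{\pm i\omega_0x}$ then decay exponentially, and they dominate the powers of $x$ and $1/A$ that accompany them.

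Formula \eqref{split} has the expected limits. For weak gravity and small stresses, put $\xi_h=r\xi_s$. Then $\cN_g$ is negligible, $\Sigma=\rho(2\xi_x+\xi_h)/r$, and
\begin{equation}
\omega-\omega_0=m\,\frac{\int\Omega\,(\xi_x^2+J\xi_h^2-2\xi_x\xi_h-\xi_h^2)\,\rho r^2dr}{\int(\xi_x^2+J\xi_h^2)\,\rho r^2dr}.
\end{equation}
This is the Newtonian splitting formula, due to Ledoux for constant $\Omega$ \cite{Ledoux}. For a test Maxwell field on the Kerr BH, the static equations give $J\Phi_1=-\omega\,\delta Q$. The shift is then $m\int w\,\delta Q^2dx/\int\delta Q^2dx$. It equals the axial shift obtained from \eqref{KN} with the lower sign and $Q=0$, as electric-magnetic duality requires.

\section{Discussion}

We have obtained the linear spin corrections to both parity sectors of the theory \eqref{action}. The axial sector depends on the medium only through the background and two shear moduli. The metric determines the axial equations for layered fluids, for fibred fluids and for electric hair, but the three sets of equations differ. The type of source must therefore be specified before QNMs are assigned to a metric. In the polar sector, any solution of the static problem gives the rotational splitting by a quadrature.

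Our results concern modes with $\ell\geq2$ and nonzero static frequency. They do not cover inertial modes, or a degeneracy between an $\ell$ mode and an $\ell\pm1$ mode of the other parity. We have not treated magnetic charge, dissipative or collisionless matter, or higher-curvature terms. At second order in spin the two parities mix, and the sound speeds can then affect the axial frequencies \cite{Destounis}.

\appendix
\section{Perturbations of the matter action}

We need the terms that are quadratic in the amplitude and at most linear in $a$. Let $\gamma_{ij}$ be the spatial metric and $v^i$ the coordinate velocity of the medium plus the shift. Then $H=(\gamma^{ij}-v^iv^j/N^2)\,\partial_iX\otimes\partial_jX$. The stress $P_{ij}$ satisfies $2\,\partial\rho/\partial\gamma^{ij}=\rho\gamma_{ij}+P_{ij}$, so
\begin{equation}
L_m=-N\sqrt\gamma\,\rho+\frac{\sqrt\gamma}{2N}(\rho\gamma_{ij}+P_{ij})v^iv^j+O(v^4).\label{Lmed}
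\end{equation}
Here $\rho$ and $P_{ij}$ refer to the instantaneous configuration at rest. The $O(v^4)$ terms are beyond our order. The first term does not depend on the spin, because the background rotation is a symmetry of the labels. For a layered fluid this is true of each layer separately.

\paragraph{Axial motion.} Each sphere is mapped to itself by the area-preserving flow $\exp\bxi$. At rest, $H^{00}$ and $\det H$ are unchanged. The remaining components of $H$ are a vector proportional to $\bxi'+\alpha_x$ and a traceless tensor proportional to $\Lie_{\bxi}s$. Invariance under $O(2)$ allows only their squares at second order. This gives \eqref{moduli}, with $\bxi'$ replaced by $\bxi'+\alpha_x$.

For a layered fluid it follows that $\tau=\mu=0$. For a fibred fluid, let $n^2=\det H$, and let $n_s^2$ be the determinant of the angular block. Then $P_r=n\rho_{,n}-\rho$ and $P_t=P_r+n_s\rho_{,n_s}$. Since $\delta n_s/n_s=C|\bxi'+\alpha_x|^2/(2A)$, we get $\tau=P_t-P_r$ and $\mu=0$.

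To first order the angular stress is $C(P_ts-\mu\Lie_{\bxi}s)$. Expanding the velocity of the flow $\exp\bxi$, composed with the background rotation, gives
\begin{equation}
v=\varpi\zeta+u-\tfrac12[\bxi,\mathring{\bxi}],\qquad
\mathring{\bxi}=(\partial_t+\Omega\Lie_\zeta)\bxi,\qquad u=\mathring{\bxi}+\alpha_t .
\end{equation}
The quadratic part of \eqref{Lmed} is thus
\begin{equation}
32\pi L_m=\hk\big(|u|^2-\varpi\,\zeta\cdot[\bxi,\mathring{\bxi}]\big)-\htau|\bxi'+\alpha_x|^2-\frac{\hmu A}{2C}|\Lie_{\bxi}s|^2-2\hmu\varpi\,(\Lie_{\bxi}s)(\zeta,u).
\end{equation}
The amplitude of $u$ is $iU$, and \eqref{B2}--\eqref{B4} give \eqref{Lm}.

\paragraph{Axial fields.} The scalar action does not depend on $\cA$. We write the vector potential as
\begin{equation}
\Phi\,dt+\cB_p(d\theta^p+\cA^p_tdt+\cA^p_xdx),\qquad\cB=\beta\zeta+\delta\cB .
\end{equation}
In the frame $(\partial_t-\cA_t,\ \partial_x-\cA_x,\ \partial_p)$ the field strength has components $E+\cB\cdot F$, $\mathcal D_t\cB$, $\mathcal D_x\cB$ and ${\rm curl}\,\cB$. Here $\mathcal D=\partial-\Lie_\cA$ acts on $\cB$ as a one-form. The change of $\cF$ is at least quadratic in $a$ and the amplitude together, so $\cM_{\cF\cF}$ does not contribute. Hence
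\begin{equation}
32\pi L_v=8Q\,\cB\cdot F+4\chi\Big(|\mathcal D_t\cB|^2-|\mathcal D_x\cB|^2-\frac AC({\rm curl}\,\cB)^2\Big)+4AC\cM_{\cG\cG}\,\cG^2 .\label{Lvec}
\end{equation}
With $\flat$ marking one-forms, the quadratic parts are
\begin{align}
\cB\cdot F&\to\delta\cB\cdot(D_t\alpha_x-\alpha_t')-\beta\,\zeta\cdot[\alpha_t,\alpha_x],\nn\\
|\mathcal D_t\cB|^2&\to|D_t\delta\cB|^2-2\beta(\Lie_{\alpha_t}\zeta^\flat)(\partial_t\delta\cB),\nn\\
|\mathcal D_x\cB|^2&\to|\delta\cB'|^2-2\beta(\Lie_{\alpha_x}\zeta^\flat)(\delta\cB')-2\beta'(\Lie_{\alpha_x}\delta\cB^\flat)(\zeta).
\end{align}
Writing $\delta\cB=S[\psi]$ in the notation of appendix B, we also have, to the order needed,
\begin{equation}
\pm AC\,\cG=E(2\beta\cos\theta-J\psi)+\beta'\partial_\phi\partial_t\psi-\{\partial_t\psi,\psi'\}.
\end{equation}
Equations \eqref{B1}, \eqref{B2} and \eqref{B5} now give \eqref{Lv} and the term $8\nu Q\beta yz$ of \eqref{Lg}.

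With no perturbation, the angular average of \eqref{YM}, \eqref{Lmed} and \eqref{Lvec} at order $a^2$ is proportional to
\begin{equation}
\frac{C^2}{A}w'^2+\hk\varpi^2+8Q\beta w'-4\chi\beta'^2-8\Big(\frac{\chi A}{C}-\eta E\Big)\beta^2 .
\end{equation}
Varying $w$ and $\beta$ gives \eqref{bg}.

\paragraph{Polar motion.} We label a particle by its unperturbed position. It moves by $\xi^x=\xi_xY$ radially, and along the geodesic of the sphere generated by $\bxi=\xi_s\nabla Y$. Both operations commute with rotations, so at the displaced position
\begin{equation}
v=u+(\varpi-w'\xi^x+\dots)\,\zeta .
\end{equation}
Here $u$ is the expression for $v$ in the static problem, with $\partial_t$ replaced by $\partial_t+\Omega\Lie_\zeta$. The term of \eqref{Lmed} quadratic in $u$ contributes
\begin{equation}
16\pi(\rho+P_r)AC(\sigma\xi_x+H_1)^2+J\hk\sigma^2\xi_s^2
\end{equation}
to $\cL$. Its derivative with respect to $\omega$ is $\cN_m$.

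For the cross term we use $\nabla_p\zeta_q=\cos\theta\,\varepsilon_{pq}$. At the displaced position this gives $\zeta\cdot u=\zeta\cdot\dot{\bxi}+\cos\theta\,\varepsilon_{pq}\xi^p\dot\xi^q$ to second order, where the overdot is $\partial_t$. The coefficient of $\zeta\cdot u$ is $\kappa R^2/N$ times the proper volume of the material element. We call it $h$; on the background $h=\kappa C^2$. The quadratic part of the cross term is
\begin{equation}
\varpi\Big[\Delta h\,\zeta\cdot\dot{\bxi}+h\cos\theta\,\varepsilon_{pq}\xi^p\dot\xi^q+C\zeta^p\big(P_{px}u^x+P^{\rm TF}_{pq}\dot\xi^q\big)\Big]-hw'\xi^x\,\zeta\cdot\dot{\bxi},\label{cross}
\end{equation}
where TF denotes the traceless part. The fractional changes of the radial length and of the area of the element have amplitudes
\begin{equation}
d_r=\frac{H_2}{2}+\xi_x'+\frac{A'}{2A}\xi_x,\qquad d_s=K+\frac{C'}{C}\xi_x-J\xi_s .
\end{equation}
The first law reads $\Delta\rho=-(\rho+P_r)d_r-\kappa d_s$. The amplitude of $\Delta h$ is therefore
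\begin{equation}
C^2\Big\{\Delta P_t+(P_t-P_r)d_r+\kappa\Big[K+\frac{H_0}2+\Big(\frac{C'}C-\frac{A'}{2A}\Big)\xi_x\Big]\Big\}.
\end{equation}
We also have $\zeta\cdot\dot{\bxi}=m\omega\xi_sY$ and $u^x=-i(\omega\xi_x+H_1)Y$. Averaging \eqref{cross} with \eqref{B1} and \eqref{B6} gives the last two terms in the first line of \eqref{cC}.

\paragraph{Polar fields.} The scalar kinetic term contributes $16\pi C(\sigma_w\delta\varphi-\varphi'H_1)^2$ to $\cL$. The perturbation of $E$ has amplitude $-\sigma_w\Phi_1-\Phi_0'$, and the derivative of $\cL$ with respect to it is $8\,\delta Q$. These give the last two terms of $\cN_g$.

Let $(\mathsf a_t,\mathsf a_x)=(\Phi_0,-i\Phi_1)Y$. The mixed components of the field strength are $-\nabla\mathsf a_t$ and $\beta'\zeta-\nabla\mathsf a_x$. The terms of $32\pi L_v$ linear in $\beta$ are then
\begin{equation}
8\beta'\cM_\cF\Big(\frac N\Lambda\,\partial_\phi\mathsf a_x+N^x\partial_\phi\mathsf a_t\Big)-16\eta\beta\cos\theta\,\{\mathsf a_t,\mathsf a_x\}.
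\end{equation}
The average of their quadratic part gives the second line of \eqref{cC}.

\section{Angular integrals}

For a function $f$ on the sphere, let
\begin{equation}
S[f]=\frac{f_{,\theta}\,\partial_\phi-f_{,\phi}\,\partial_\theta}{\sin\theta},\qquad\{f_1,f_2\}=S[f_1]\cdot\nabla f_2 .
\end{equation}
Then $S^{\ell m}=S[Y^{\ell m}]$, $\zeta=S[-\cos\theta]$ and $[S[f_1],S[f_2]]=S[\{f_1,f_2\}]$. Let $f_1,f_2$ be real harmonics of degree $\ell$. Put $X_i=S[f_i]$ and $\mathcal I=\int X_2\cdot\Lie_\zeta X_1=J\int f_2\,\partial_\phi f_1$, where the integrals are over the sphere. Then
\begin{gather}
\int\cos\theta\,\{f_1,f_2\}=\int f_1\partial_\phi f_2,\label{B1}\\
\int\zeta\cdot[X_1,X_2]=\frac2J\,\mathcal I,\label{B2}\\
\int|\Lie_{X_1}s|^2=2\lambda\int|X_1|^2,\label{B3}\\
\int(\Lie_{X_1}s)(\zeta,X_2)=\frac\lambda J\,\mathcal I,\label{B4}\\
\int(\Lie_{X_1}\zeta^\flat)(X_2)=-\frac2J\,\mathcal I,\qquad\int(\Lie_{X_1}X_2^\flat)(\zeta)=\mathcal I,\label{B5}\\
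\int\zeta^p\nabla^qf_2\,\Big(\nabla_p\nabla_q+\frac J2s_{pq}\Big)f_1=\frac\lambda2\int f_2\,\partial_\phi f_1 .\label{B6}
\end{gather}
Equation \eqref{B1} follows from the cyclic symmetry of $\int f_0\{f_1,f_2\}$. It gives \eqref{B2}, because $\int\zeta\cdot S[f]=-2\int f\cos\theta$. Equation \eqref{B3} follows from $\nabla^2X_1=(1-J)X_1$ and $\nabla^q\nabla_pX_{1q}=X_{1p}$. For \eqref{B4} and \eqref{B5} we use the Leibniz rule, the fact that $\int X_1\cdot\nabla f=0$ for every $f$, and \eqref{B2}. For \eqref{B6} we write $\zeta^p\nabla_p\nabla_qf_1=\nabla_q\partial_\phi f_1-\cos\theta\,\varepsilon_{qp}\nabla^pf_1$ and use \eqref{B1}. The three terms contribute $J$, $-1$ and $-J/2$.

\end{document}
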